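# The price of not knowing the SNR in zero-delay source-channel coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** One real sample is sent over $N\ge2$ uses of a Gaussian channel by an encoder that does not know the signal-to-noise ratio (SNR). Shannon's lower bound on the mean squared error has order $\mathrm{SNR}^{-N}$. How closely can a single map follow this bound at every SNR? The best known code loses a factor $(\log \mathrm{SNR})^{10N}$. We prove that a nondecreasing loss factor $\psi(\log\mathrm{SNR})$ is achievable, up to a constant, if and only if
$$\sum_j\psi(j)^{-1/(2N-1)}<\infty .$$
The theorem extends to every fixed blocklength with bandwidth expansion, to every error moment $p\ge1$, and to receivers whose analog-to-digital converter (ADC) has unknown resolution. We also find the optimal order of the loss over a finite SNR range, under both the mean and the outage criterion. The main step is a multiscale isoperimetric inequality that holds for arbitrary encoders.

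## 1. The problem and previous results

A zero-delay code maps a few source samples directly to a few channel inputs. Varasteh, Rassouli, Simeone and Gündüz [1] studied such codes with low-resolution ADCs, under mean squared error and distortion outage. They point out that optimal maps are generally unknown unless source and channel are matched.

The basic unmatched case is *bandwidth expansion*: $k$ samples are sent over $n>k$ channel uses. Put $b=n/k$. Shannon's bound on the mean squared error $D$ has order $\mathrm{SNR}^{-b}$. When $b=1$, one linear map attains this order at every SNR. Whether this robustness survives when $b>1$ is a question that goes back to the threshold effect of Shannon [2] and Kotel'nikov [3]. Ziv [4] showed that smooth maps fail.

**Achievability** (for $k=1$, $n=N$).

- If the encoder knows the SNR, $D=O(\mathrm{SNR}^{-N})$ is achievable (Taherzadeh and Khandani [6]).
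- For a single map, Santhi and Vardy [5] obtained exponents greater than $1$ but less than $N$. Taherzadeh and Khandani [6] reached $D\le \mathrm{SNR}^{-N}2^{O(\sqrt{\log \mathrm{SNR}})}$; see also [7].
- The best bound I know is that of Maddah-Ali and Mohajer [8], for a uniform source:
$$D=O\big(\mathrm{SNR}^{-N}(\log\mathrm{SNR})^{10N}\big).$$

**Converses.** The converse in [8] is Shannon's bound. For Gaussian sources, more follows from the broadcast bounds of Reznic, Feder and Zamir [9] and of Tian, Diggavi and Shamai [10]. The latter imply a worst-case loss of order at least $L^{b-1}$ over $L$ octaves of noise level. Both bounds allow unlimited blocklength, and Section 6 shows that no bound of that kind can be sharp at fixed blocklength.

Thus the exponent of the logarithmic loss was bounded above by $10N$ and, for Gaussian sources, below by $N-1$. We show that it equals $2N-1$.

## 2. Results

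Fix integers $n>k\ge1$ and a real number $p\ge1$. Put
$$b=n/k,\qquad q=pb-1>0 .$$
For vectors, $|\cdot|$ denotes the maximum norm; another norm would change only constants. The source $U\in\mathbb R^k$ and the noise $Z\in\mathbb R^n$ are independent and satisfy:

- **(A1)** $U$ has a density bounded by $A(1+|u|)^{-k-3}$ for some $A$.
- **(A2)** $Z$ has finite moments of all orders, and its law dominates a positive multiple of Lebesgue measure on a neighbourhood of $0$.

Gaussian, Laplace and centred uniform laws satisfy both conditions.

An *encoder* is any Borel map $f:\mathbb R^k\to\mathbb R^n$ with $\mathbb E\|f(U)\|_2^2\le n$. The receiver sees $Y=f(U)+\sigma Z$ and may use $\sigma$ in decoding. Define
$$D_f(\sigma)=\inf_G\mathbb E|U-G(Y)|^p,\qquad P_f(\sigma,\ell)=\inf_G\Pr\{|U-G(Y)|>\ell\},$$
and define the *loss* by
$$\Gamma_f(\sigma)=D_f(\sigma)/\sigma^{pb}.$$
For Gaussian noise, $p=2$ and $\mathrm{SNR}=\sigma^{-2}\ge1$, the loss is, up to constants, the ratio of the distortion to Shannon's bound.

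Constants $c,C>0$, including those implicit in $\asymp$, depend only on $k,n,p,A$ and the law of $Z$. They may change from line to line.

**Theorem 1 (all noise levels).** Let $\psi:[0,\infty)\to[1,\infty)$ be nondecreasing. There is an encoder $f$ with $\Gamma_f(\sigma)=O\big(\psi(\log_2\frac1\sigma)\big)$ as $\sigma\to0$ if and only if
$$\sum_{j\ge1}\psi(j)^{-1/(pb-1)}<\infty .$$

In particular, take $k=1$, $n=N$ and $p=2$. A single encoder can achieve
$$D=O\big(\mathrm{SNR}^{-N}(\log \mathrm{SNR})^{2N-1}(\log\log\mathrm{SNR})^{a}\big)$$
if and only if $a>2N-1$.

**Theorem 2 (a finite range).** Uniformly over $s\in(0,1]$ and integers $L\ge1$,
$$\inf_f\ \sup_{2^{-L}s\le\sigma\le s}\Gamma_f(\sigma)\ \asymp\ L^{pb-1}.$$
The lower bound also holds on average. For every encoder and every nonempty finite interval $I$ of nonnegative integers,
$$\frac1{|I|}\sum_{j\in I}\Gamma_f(2^{-j})\ge c\,|I|^{pb-1}.\tag{1}$$

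For one sample, two channel uses and squared error, the unavoidable loss is therefore cubic in the width of the SNR range measured in decibels.

**Theorem 3 (outage).** Let $U$ be uniform on $[0,1)^k$ and let $Z$ be standard Gaussian. There is $\eta_0>0$ with the following property. Let $0<\eta\le\eta_0$, let $L\ge1$ be an integer, and let $0<s\le(\ln\frac1\eta)^{-1/2}$. Let $R^*$ be the infimum of all $R$ for which some encoder satisfies
$$P_f\big(\sigma,(R\sigma)^b\big)\le\eta\qquad\text{for all }\sigma\in[2^{-L}s,s].$$
Then, uniformly in $\eta$, $L$ and $s$,
$$R^*\asymp\min\Big\{\frac1\eta,\ L\sqrt{\ln\big(2+\tfrac1{\eta L}\big)}\Big\}.$$

Section 3 gives the code. Section 4 proves the converse inequality, and Section 5 derives the lower bounds from it. Section 6 treats ADCs, fading and long blocks.

## 3. Achievability

The code interleaves digits, as in [2], and separates them by guard spaces, as in [6, 8]. Our guards have freely chosen summable relative widths, so the signal set is a Cantor-type set of positive measure. The exponent $pb-1$, rather than $pb$, arises because even an unguarded digit is at risk only when the signal is close to the boundary of its cell.

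Put $B=2^k$. Let $\alpha_1,\alpha_2,\ldots\ge0$ satisfy $\sum_i\alpha_i\le1$. For $t>0$ define
$$\beta(t)=\max\{B^{-i}:\ i\ge1,\ \alpha_iB^{-i}\le2t\}.$$
This nondecreasing function bounds the scale of the cells whose guards a perturbation of size $t$ can defeat.

**Lemma 4.** There is a constant $K\ge1$ such that every such sequence $(\alpha_i)$ has an encoder $f$ and a decoder $G$ with the following property. Suppose $|Y-f(U)|\le\tau/K$, where $\tau>0$ is a random variable independent of $U$. Then
$$\mathbb E|U-G(Y)|^p\le C\,\mathbb E\big[\tau\beta(\tau)^{q}+\tau^{pb}\big].\tag{2}$$
If $U$ is uniform on $[0,1)^k$, then also, for every $i\ge1$,
$$\Pr\{|U-G(Y)|>B^{-bi}\}\le 8nB^i\,\mathbb E\big[\tau\,\mathbf 1\{\beta(\tau)\ge B^{-i}\}\big].\tag{3}$$

*Proof.* We ignore the power constraint until the last step, and first take $U$ uniform on $[0,1)^k$.

*Digits.* At stage $i$, take the next $n$ binary digits of each of the $k$ source coordinates. Regroup these $kn$ bits into $n$ digits in $\{0,\dots,B-1\}$, one for each channel coordinate. These digits are independent and uniform. Two digit arrays that agree before stage $i$ describe source points at distance at most $2^{-n(i-1)}=B^{-b(i-1)}$.

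*Encoder.* Put
$$a_i=B^{-i}\Big(1+\sum_{l>i}\alpha_l\Big),\qquad \gamma_i=\frac{a_{i-1}-Ba_i}{B-1}=\frac{\alpha_iB^{1-i}}{B-1}\ge\alpha_iB^{-i}.$$
Start from $[0,a_0]\subset[0,2]$. At stage $i$, divide each interval of length $a_{i-1}$ into $B$ intervals of length $a_i$, separated by gaps of length $\gamma_i$. In each channel coordinate, send the point selected by that coordinate's digits:
$$\xi(d)=\sum_{i\ge1}d_i(a_i+\gamma_i).$$

The distance from $\xi(d)$ to the left endpoint of its stage-$i$ interval is at least $\sum_{l>i}d_lB^{-l}$, which is uniform on $[0,B^{-i}]$. The same holds at the right endpoint, with $B-1-d_l$ in place of $d_l$. Let $E_i(t)$ be the event that some coordinate lies within $2t$ of an endpoint of its stage-$i$ interval. Then
$$\Pr E_i(t)\le4ntB^i.$$

*Decoder.* In each coordinate, choose a digit sequence whose image under $\xi$ is nearest to the received value, breaking ties lexicographically. Output the source point with these digits.

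If the perturbation has size at most $t$, the decoded and transmitted points differ by at most $2t$. If the first digit error is at stage $i$, then $\gamma_i\le2t$ and $E_i(t)$ occurs. Hence
$$|U-G(Y)|^p\le\sum_{i:\,B^{-i}\le\beta(t)}B^{-pb(i-1)}\mathbf 1_{E_i(t)}.$$
The right side depends only on $U$ and $t$, and its expectation is at most $Ct\beta(t)^q$. Conditioning on $\tau=t$ gives (2).

An error larger than $B^{-bi}$ requires a first digit error at some stage $l\le i$, and this forces $\beta(t)\ge B^{-i}$. Summing $\Pr E_l(t)$ over $l\le i$ gives (3).

*General sources.* Encode the fractional part of $U$ as above. By (A1) it has a bounded density, so the probabilities above grow by at most a constant factor. For $1\le a\le k$, add $3\lfloor U_a\rfloor$ to channel coordinate $a$, and decode to the nearest point of the resulting periodic set. If $t<1/2$, the integer parts are decoded correctly. If $t\ge1/2$, the error is at most $1+(2t+2)/3\le Ct^b$. So (2) still holds.

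The power of this encoder is bounded by a constant independent of $(\alpha_i)$. Dividing the signal by a suitable $K$ meets the power constraint. ∎

**Sufficiency in Theorem 1.** Take $\alpha_i=c_\psi\psi(ki)^{-1/q}$, with $c_\psi>0$ chosen so that $\sum_i\alpha_i\le1$. Let $\sigma\le1$ and $t\ge\sigma$, and write $\beta(t)=B^{-i}$. Either $\beta(t)\le t$, or $ki<\log_2(1/\sigma)$. In the second case,
$$\beta(t)\le2t/\alpha_i\le(2/c_\psi)\,t\,\psi(\log_2\tfrac1\sigma)^{1/q}.$$
Now apply (2) with $\tau=K\sigma\max(1,|Z|)$. ∎

**Upper bound in Theorem 2.** For any $s>0$, take
$$\alpha_i=\frac1{6L}\min\{1,(LsB^i)^{1/2}\}\ \mathbf 1\{B^{-i}\ge L2^{-L}s\}.\tag{4}$$
The taper at coarse scales is a form of the unequal protection used in [6].

At most $L+1$ terms equal $1/(6L)$. The other nonzero terms are geometric and sum to at most $4/(6L)$. Thus $\sum_i\alpha_i\le1$. Solving $\alpha_iB^{-i}\le2t$ in each of the three cases in (4) gives
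$$\beta(t)\le144\,Lt\max(1,t/s)\qquad(t\ge2^{-L}s).\tag{5}$$
Let $\sigma\in[2^{-L}s,s]$ and $\tau=K\sigma\max(1,|Z|)$. Then $\beta(\tau)\le144L\sigma(\tau/\sigma)^2$. By (2) and (A2), $D_f(\sigma)\le CL^q\sigma^{pb}$. ∎

**Upper bound in Theorem 3.** Put $\tau=K\sigma|Z|$. If $R\sigma\ge1$, there is no outage. Otherwise choose $i\ge1$ with $R\sigma/B<B^{-i}\le R\sigma$. By (3),
$$P_f\big(\sigma,(R\sigma)^b\big)\le\frac CR\,\mathbb E\big[|Z|\,\mathbf 1\{\beta(\tau)>R\sigma/B\}\big].$$
Dropping the indicator gives $R^*\le C/\eta$.

For the other bound, let $x\ge1$. Use (4) with $Kxs$ in place of $s$, and put $R=144BKLx$. By (5), $\beta(Kx\sigma)\le R\sigma/B$, so the indicator vanishes unless $|Z|>x$. The outage probability is therefore at most $Ce^{-x^2/4}/L$. This is at most $\eta$ when $x$ is a sufficiently large constant multiple of $\sqrt{\ln(2+1/(\eta L))}$. ∎

## 4. The converse inequality

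Fix an encoder and let $X=f(U)$. We use only the joint law of $(U,X)$, so the argument also covers privately randomized encoders. Write
$$h_j=2^{-j},\qquad P_j(\ell)=P_f(h_j,\ell)\qquad(j\ge0).$$

**Proposition 5.** There are constants $\kappa,c_1\in(0,1)$ and $C$ such that every encoder has a sequence $g_j\ge0$ with $\sum_jg_j\le C$ and the following property. For every $\varepsilon\in(0,1]$ and every finite interval $I$ of nonnegative integers,
$$\varepsilon|I|\le C\sum_{j\in I}\Big[g_j+P_j\big(\kappa(h_j/\varepsilon)^b\big)\Big]+C\varepsilon\log_2\frac2\varepsilon.\tag{6}$$
In addition, for every $j\ge0$,
$$P_j(c_1h_j^b)\ge c_1.\tag{7}$$

Here is the idea. The number $g_j$ measures the guard space spent at scale $h_j$, and the total budget is finite. A source cell of side $\ell$ occupies channel volume of order at most $\ell^k$. By isoperimetry, a fraction of order at least $h_j\ell^{-1/b}$ of that volume lies near the boundary. This boundary must be guarded, or cause large errors, or separate nearly equal source values. Linear maps use the third option. We show that when $b>1$ it cannot be used across many consecutive scales.

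**Notation.** Multiply $X$ and $Z$ by the same constant, which leaves $P_j$ unchanged. We may then assume
$$\Pr\{Z\in E\}\ge c\operatorname{vol}(E\cap[-2,2]^n)\quad\text{for Borel }E,\qquad \mathbb E|X|^2\le C.\tag{8}$$
Let $\mathcal Q_j$ be the family of half-open dyadic cubes of side $h_j$ in $\mathbb R^n$. A *face* at level $j$ is an unordered pair of cubes in $\mathcal Q_j$ that share an $(n-1)$-dimensional side.

Let $\mu$ be the law of $X$. Let $\nu_Q$ be the law of $U$ given $X\in Q$, chosen arbitrarily if $\mu(Q)=0$. Let $\rho_j$ be the function equal to $\mu(Q)/h_j^n$ on each $Q\in\mathcal Q_j$. Put $\theta=1-1/n$.

If $F$ is constant on the cubes of $\mathcal Q_j$ and vanishes outside finitely many of them, its total variation is
$$V(F)=h_j^{n-1}\sum_{\text{faces }\{Q,Q'\}}|F(Q)-F(Q')|.$$
This quantity is unchanged by refining the grid, and $V(F)\le2n\|F\|_1/h_j$. We use the Gagliardo–Nirenberg–Sobolev inequality for functions of bounded variation [11, §5.6]:
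$$\|F\|_{n/(n-1)}\le C\,V(F).\tag{9}$$

### 4.1 A finite budget for guards

We round the densities $\rho_j$ to powers of two, changing the rounded value only when necessary. The proof adapts Doob's upcrossing argument.

**Lemma 6.** There are a constant $\lambda>0$ and functions $r_j$, constant on the cubes of $\mathcal Q_j$ and with values in $\{0,\lambda,2\lambda,4\lambda,\dots\}$, with the following properties. Put $w_j=r_j^\theta$ and $w_{-1}=0$.

- (a) Wherever $r_j>0$, we have $r_j<\rho_j<4r_j$.
- (b) $\mu\{r_j>0\}\ge3/4$.
- (c) $\sum_{j\ge0}\|w_j-w_{j-1}\|_1\le C$.

*Proof.* By (8), some fixed finite union of unit dyadic cubes has $\mu$-measure at least $7/8$. Choose $\lambda$ so that $2\lambda$ times its volume is at most $1/8$. Then $\mu\{\rho_j\ge2\lambda\}\ge3/4$ for every $j$.

For each threshold $\Lambda\in\{\lambda,2\lambda,4\lambda,\dots\}$, set $\chi^\Lambda_{-1}=0$ and
$$\chi_j^\Lambda=\begin{cases}1&\text{if }\rho_j\ge2\Lambda,\\0&\text{if }\rho_j\le\Lambda,\\ \chi^\Lambda_{j-1}&\text{otherwise.}\end{cases}$$
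Define $r_j=\max_\Lambda\Lambda\chi_j^\Lambda$. Then (b) holds. If $r_j=\Lambda>0$, then $\chi_j^\Lambda=1$ and $\chi_j^{2\Lambda}=0$, which gives (a).

Fix $\Lambda$ and $J$. Let $\mathcal N(x)$ count the switches of $\chi_j^\Lambda(x)$ from $1$ to $0$ up to time $J$. Between a switch on and the next switch off, $\rho_j(x)$ falls by at least $\Lambda$. Therefore, pointwise,
$$\sum_{j=1}^J\chi^\Lambda_{j-1}(\rho_j-\rho_{j-1})\le-\Lambda\mathcal N+\chi_J^\Lambda(\rho_J-2\Lambda).$$
The left side has integral zero, because $\chi^\Lambda_{j-1}$ is constant on the cubes of $\mathcal Q_{j-1}$. Since $\int\rho_J=1$, we obtain $\int(\mathcal N+2\chi_J^\Lambda)\le1/\Lambda$. The total number of switches is $2\mathcal N+\chi_J^\Lambda$, so
$$\sum_{j\ge0}\|\chi_j^\Lambda-\chi_{j-1}^\Lambda\|_1\le2/\Lambda.$$
Finally, $|w_j-w_{j-1}|\le\sum_\Lambda\Lambda^\theta|\chi_j^\Lambda-\chi_{j-1}^\Lambda|$, and $\sum_\Lambda\Lambda^{\theta-1}<\infty$. This proves (c). ∎

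By (a), $w_j$ vanishes outside finitely many cubes, and
$$h_j^nw_j(Q)\le\lambda^{\theta-1}\mu(Q)\qquad(Q\in\mathcal Q_j).\tag{10}$$
Define
$$g_j=\sum_{i=0}^j2^{i-j}\|w_i-w_{i-1}\|_1 .$$
Then $\sum_jg_j\le C$ by (c).

Call a face $\{Q,Q'\}$ *flat* if $w_j(Q)=w_j(Q')>0$, and a *step* if $w_j(Q)\ne w_j(Q')$. On a step, the smaller value is at most $2^{-\theta}$ times the larger. Hence
$$\sum_{\text{steps}}h_j^n\big(w_j(Q)+w_j(Q')\big)\le Ch_jV(w_j)\le Ch_j\sum_{i=0}^jV(w_i-w_{i-1})\le Cg_j.\tag{11}$$

### 4.2 Neighbouring cubes can be confused

Put
$$\pi_\ell(Q,Q')=(\nu_Q\otimes\nu_{Q'})\{(u,u'):|u-u'|>\ell\}.$$
The next lemma is a two-point estimation bound of the usual kind.

**Lemma 7.** Summing over ordered pairs $Q,Q'\in\mathcal Q_j$ that are equal or form a face,
$$\sum\min\{\mu(Q),\mu(Q')\}\,\pi_\ell(Q,Q')\le CP_j(\ell/2).$$

*Proof.* Fix a decoder $G$ at noise level $h_j$, and put $e_Q(y)=\nu_Q\{u:|u-G(y)|>\ell/2\}$. Let $Q^*$ be the union of $Q$ and its $2n$ neighbours. Every point of $Q^*$ is within $2h_j$ of every point of $Q$. So (8) gives
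$$\Pr\{|U-G(Y)|>\ell/2\}\ge c\sum_Q\mu(Q)h_j^{-n}\int_{Q^*}e_Q(y)\,dy.$$
By the triangle inequality, $\pi_\ell(Q,Q')\le e_Q(y)+e_{Q'}(y)$ for every $y$. Average this over $y\in Q$, which is contained in both $Q^*$ and $(Q')^*$. Multiply by $\min\{\mu(Q),\mu(Q')\}$ and sum. Each cube occurs in at most $2(2n+1)$ pairs. Taking the infimum over $G$ proves the lemma. ∎

### 4.3 Variation of the source across flat faces

Define
$$d_\ell(Q,Q')=\iint\min\{|u-u'|/\ell,\,1\}\,d\nu_Q(u)\,d\nu_{Q'}(u').$$
Taking three independent samples shows that $d_\ell$ satisfies the triangle inequality. The central quantity is
$$T_j(\ell)=\sum_{\text{flat faces at level }j}h_j^n\,w_j(Q)\,d_\ell(Q,Q').$$
By (10), $T_j(\ell)\le C$.

If $\ell'\le\ell$, then $d_\ell\le(\ell'/\ell)d_{\ell'}+\pi_{\ell'}$. On a flat face, (10) applies to both cubes with the same left side. Lemma 7 therefore gives
$$T_j(\ell)\le\frac{\ell'}{\ell}\,T_j(\ell')+CP_j(\ell'/2).\tag{12}$$

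**Lemma 8 (isoperimetry).** For all $j\ge0$ and $\ell>0$,
$$h_j\ell^{-1/b}\Big(\frac34-CP_j(\ell/2)\Big)\le C\big(T_j(\ell)+g_j\big).$$

*Proof.* For $v\in\mathbb R^k$, let $\Omega_v=\{u:|u-v|\le\ell\}$. Let $\varphi_v$ be the function equal to $\nu_Q(\Omega_v)$ on each $Q\in\mathcal Q_j$, and put $F_v=w_j\varphi_v$.

The symmetric difference of $\Omega_u$ and $\Omega_{u'}$ has volume at most $C\ell^k\min\{|u-u'|/\ell,1\}$. By Fubini's theorem,
$$\int\varphi_v(Q)\,dv=(2\ell)^k,\qquad\int|\varphi_v(Q)-\varphi_v(Q')|\,dv\le C\ell^kd_\ell(Q,Q').$$
Use the second relation on flat faces. On steps, use the first together with (11). The remaining faces contribute nothing. Thus
$$\int V(F_v)\,dv\le Ch_j^{-1}\ell^k\big(T_j(\ell)+g_j\big).\tag{13}$$

Next, $\int r_j\varphi_v\,dx\le\Pr\{U\in\Omega_v\}\le A(2\ell)^k$. Since $0\le\varphi_v\le1$, Hölder's inequality and (9) give
$$\int r_j\varphi_v^2\,dx\le\int F_v\,(r_j\varphi_v)^{1/n}dx\le\|F_v\|_{n/(n-1)}\Big(\int r_j\varphi_v\,dx\Big)^{1/n}\le C\ell^{1/b}V(F_v).\tag{14}$$

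If $|u-u'|\le\ell$, then $\operatorname{vol}(\Omega_u\cap\Omega_{u'})\ge\ell^k$. Hence $\int\varphi_v(Q)^2dv\ge\ell^k(1-\pi_\ell(Q,Q))$. By Lemma 6(a), Lemma 6(b) and Lemma 7,
$$\iint r_j\varphi_v^2\,dx\,dv\ge\frac{\ell^k}4\sum_{Q:\,r_j(Q)>0}\mu(Q)\big(1-\pi_\ell(Q,Q)\big)\ge\frac{\ell^k}4\Big(\frac34-CP_j(\ell/2)\Big).$$
Integrate (14) over $v$, and combine it with this bound and (13). ∎

The next lemma compares two channel scales. It uses the canonical-path method for Poincaré inequalities (see [12]).

**Lemma 9 (refinement).** For all $j\ge0$, $m\ge1$ and $\ell>0$,
$$T_j(\ell)\le C_*2^m\,T_{j+m}(\ell)+C2^{mn}\sum_{i=j+1}^{j+m}g_i,$$
where $C_*=n2^{n+6}$ does not depend on $m$.

*Proof.* Put $M=2^m$. Call $Q\in\mathcal Q_j$ *steady* if $w_{j+m}=w_j$ throughout $Q$.

If $Q$ is not steady, then $|w_{j+m}-w_j|\ge(1-2^{-\theta})w_j(Q)$ on at least one of its $M^n$ subcubes. Hence
$$h_j^nw_j(Q)\le CM^n\int_Q|w_{j+m}-w_j|.$$
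Each cube belongs to $2n$ faces, and $d_\ell\le1$. So the flat faces that contain a cube which is not steady contribute to $T_j(\ell)$ at most
$$CM^n\|w_{j+m}-w_j\|_1\le CM^n\sum_{i=j+1}^{j+m}g_i .$$

Now take a flat face $\{Q,Q'\}$ with both cubes steady. By Lemma 6(a), every subcube $S\in\mathcal Q_{j+m}$ of $Q$ satisfies $\mu(S)/\mu(Q)\le4M^{-n}$, and likewise for $Q'$. Since $\nu_Q$ is the mixture of the $\nu_S$ with these weights,
$$d_\ell(Q,Q')\le16M^{-2n}\sum_{S\subset Q,\ S'\subset Q'}d_\ell(S,S').$$
Join $S$ to $S'$ by the grid path in the box $Q\cup Q'$ that corrects coordinates $1,\dots,n$ in order. Bound $d_\ell(S,S')$ by the triangle inequality along this path.

Suppose the path uses a given small face in direction $a$. Then the first $a-1$ coordinates of $S'$ and the last $n-a$ coordinates of $S$ are determined. Each of the other $n+1$ coordinates has at most $2M$ values. So each small face lies on at most $(2M)^{n+1}$ paths, and
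$$d_\ell(Q,Q')\le2^{n+5}M^{1-n}\sum_{\substack{\text{faces }\{S,S'\}\text{ at level }j+m\\ \text{inside }Q\cup Q'}}d_\ell(S,S').$$
All these small faces are flat, with weight $w_j(Q)$. Multiply by $h_j^nw_j(Q)=M^nh_{j+m}^nw_j(Q)$ and sum over $\{Q,Q'\}$. Each small face lies inside at most $2n$ of the boxes, so the total is at most $C_*M\,T_{j+m}(\ell)$. ∎

### 4.4 Proof of Proposition 5

The right side of Lemma 8 is bounded by a constant $C'$. Choose $\ell$ with $h_j\ell^{-1/b}=2C'$. Then $P_j(\ell/2)\ge c$, which proves (7).

Since $b>1$, we can fix $m\ge1$ with
$$C_*2^{-m(b-1)}\le\tfrac12.$$
Put
$$\kappa=2^{-mb-1},\qquad\ell_j=(h_j/\varepsilon)^b,\qquad t_j=T_j(\ell_j),\qquad\eta_j=P_j(\kappa\ell_j).$$
Apply (12) with $\ell=\ell_j$ and $\ell'=\ell_{j+m}=2^{-mb}\ell_j$, and then apply Lemma 9. This gives
$$t_j\le2^{-mb}T_j(\ell_{j+m})+C\eta_j\le\tfrac12t_{j+m}+C\Big(\eta_j+\sum_{i=j+1}^{j+m}g_i\Big).\tag{15}$$
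On the other hand, $\varepsilon\le1$ and $\kappa\le1/2$, so Lemma 8 gives
$$\varepsilon\le C(t_j+g_j+\eta_j).\tag{16}$$

Let $J=\max I$ and $j\in I$. Iterate (15) exactly $\lfloor(J-j)/m\rfloor$ times, and bound the last $t$-term by a constant. Substituting in (16),
$$\varepsilon\le C2^{-(J-j)/m}+C\sum_{i=j}^J2^{-(i-j)/m}(g_i+\eta_i).$$
This remains true if the first term on the right is replaced by its minimum with $\varepsilon$. Sum over $j\in I$. These minima add up to at most $C\varepsilon\log_2(2/\varepsilon)$. The double sum is at most $C\sum_{i\in I}(g_i+\eta_i)$. This proves (6). ∎

## 5. The lower bounds

By Markov's inequality,
$$P_j\big(\kappa(h_j/\varepsilon)^b\big)\le\kappa^{-p}\varepsilon^{q+1}\Gamma_f(h_j).$$
Insert this in (6). If the average loss on $I$ is a small enough multiple of $\varepsilon^{-q}$, the outage terms can be absorbed in the left side. So there is a constant $c_2>0$ such that, for $\varepsilon\in(0,1]$,
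$$\frac1{|I|}\sum_{j\in I}\Gamma_f(h_j)\le c_2\varepsilon^{-q}\quad\Longrightarrow\quad\varepsilon|I|\le C\sum_{j\in I}g_j+C\varepsilon\log_2\frac2\varepsilon\le C.\tag{17}$$
By (7), $\Gamma_f(h_j)\ge c_1^{p+1}$. After decreasing $c_2$, we may assume $\Gamma_f(h_j)\ge c_2$ for all $f$ and $j$.

**Lower bound in Theorem 2.** Let $\bar\Gamma$ be the average in (1), which we may assume finite. Take $\varepsilon=(c_2/\bar\Gamma)^{1/q}\le1$. Then (17) gives $\varepsilon|I|\le C$, which is (1). The range $[2^{-L}s,s]$ contains $L$ consecutive values $h_j$, so the worst-case bound follows. ∎

**Necessity in Theorem 1.** Suppose $\Gamma_f(h_j)\le K_f\psi(j)$ for all $j\ge j_0$. For these $j$, the numbers
$$\varepsilon_j=\big(c_2/(K_f\psi(j))\big)^{1/q}$$
are nonincreasing and at most $1$. For each integer $a\ge0$, the set
$$I_a=\{j\ge j_0:\ 2^{-a}\le\varepsilon_j<2^{1-a}\}$$
is therefore an interval. On it, $\Gamma_f(h_j)\le c_22^{aq}$. Apply (17) with $\varepsilon=2^{-a}$ to its finite subintervals. It follows that $I_a$ is finite and
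$$2^{-a}|I_a|\le C\sum_{j\in I_a}g_j+C(a+1)2^{-a}.$$
The intervals $I_a$ are disjoint, and the sequence $(g_j)$ does not depend on $\varepsilon$. Hence
$$\sum_{j\ge j_0}\varepsilon_j\le2\sum_{a\ge0}2^{-a}|I_a|\le C\sum_jg_j+C\sum_{a\ge0}(a+1)2^{-a}<\infty .$$
Thus $\sum_j\psi(j)^{-1/q}<\infty$. ∎

**Lower bound in Theorem 3.** First consider any noise satisfying (A2). Suppose $P_j((Rh_j)^b)\le\eta<c_1$ for $L$ consecutive values of $j$. By (7), $R^b>c_1$. Put $\varepsilon=\min(c_1,\kappa)^{1/b}/R\le1$. Then $\kappa(h_j/\varepsilon)^b\ge(Rh_j)^b$, and (6) gives $\varepsilon L\le C+C\eta L$. Therefore
$$R\ge c\min\{1/\eta,\ L\}.\tag{18}$$

Let $Z'$ be uniform on $[-1,1]^n$. Choose the constants to be valid for both $Z'$ and the Gaussian $Z$, and take $\eta_0<\min(c_1,1/e)$. If $c_1/(2\eta L)<e^n$, then $L\ge c/\eta$. In this case (18) gives $R\ge c/\eta$, which suffices.

Otherwise define $x\ge1$ by $e^{nx^2}=c_1/(2\eta L)$. The density of $xZ'$ is at most
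$$(\pi/2)^{n/2}e^{nx^2/2}\le e^{nx^2}$$
times the density of $Z$. So, with noise $Z'$ at level $\sigma'=x\sigma$, the same encoder has outage probability at most $c_1/(2L)$ at threshold $((R/x)\sigma')^b$. This holds for all $\sigma'\in[2^{-L}xs,xs]$. Moreover $xs\le1$, because $x^2\le\ln(1/\eta)$.

Applying (18) to $Z'$ gives $R/x\ge cL$. Since $x^2\ge c\ln(2+1/(\eta L))$, the proof is complete. ∎

## 6. Consequences

**ADCs of unknown resolution.** Suppose the receiver quantizes $Y$, moving each coordinate by at most $\Delta$. Lemma 4 applies with $\tau=K(\sigma+\Delta)\max(1,|Z|)$. So the upper bounds of Theorems 1 and 2 hold with $\sigma+\Delta$ in place of $\sigma$. Neither the encoder nor the decoder needs to know $\sigma$, $\Delta$ or the thresholds.

The loss is unavoidable even without thermal noise. Consider a uniform ADC of step $\sigma$ whose offset is uniformly random and known only to the receiver. It is equivalent to the channel $Y=X+\sigma Z$ with $Z$ uniform on $[-\frac12,\frac12]^n$, because $Y$ determines the offset modulo $\sigma$. This noise satisfies (A2). Hence serving $L$ consecutive bit depths with one encoder costs a factor of order $L^{2b-1}$ in mean squared error.

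**Fading.** Zero-delay coding over fading channels is raised in [1] as a direction for further work. Our bounds settle the order of the distortion when the diversity order equals $b$.

**Corollary 10.** Let $p=2$, let $Z$ be standard Gaussian, and let $Y=Hf(U)+\sigma Z$. Suppose $H>0$ is independent of $(U,Z)$ and known only to the receiver, and $H^2$ has the Gamma$(b,1)$ law. For integer $b$, this is Rayleigh fading with $b$ receive antennas. Allow $f$ to depend on $\mathrm{SNR}=\sigma^{-2}$. Then, for $\mathrm{SNR}\ge4$, the least expected squared error has order
$$\mathrm{SNR}^{-b}(\log\mathrm{SNR})^{2b}.$$

*Proof.* The expected error is $\mathbb E D_f(\sigma/H)$. The function $D_f$ is nondecreasing, since the receiver can add Gaussian noise. Put $L=\lfloor\log_2(1/\sigma)\rfloor$. For $0\le j\le L$,
$$\Pr\{h_j\le\sigma/H<2h_j\}\asymp(\sigma/h_j)^{2b}.$$
By (1), the expected error is at least $c\sigma^{2b}\sum_{j=0}^L\Gamma_f(h_j)\ge c\sigma^{2b}L^{2b}$.

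For the upper bound, use the encoder of Theorem 2 with $s=1$. Each of the above events with $1\le j\le L$ contributes at most $C\sigma^{2b}L^{2b-1}$, and so does the event $\sigma/H<h_L$. The event $\sigma/H\ge1$ contributes at most $C\sigma^{2b}\,\mathbb E|U|^2$. ∎

**No fixed blocklength matches unlimited blocklength.** Take a unit Gaussian source, a Gaussian channel with unit power, and receivers with noise variances $N_j=4^{-j}s^2$ for $0\le j\le L$. Put $N_{L+1}=0$. With unlimited blocklength, [10, Theorem 1] shows that distortions $1\ge D_0\ge\dots\ge D_L$ are achievable if
$$\sum_{j=0}^L(N_j-N_{j+1})D_j^{-1/b}\le1+N_0.$$
It also shows that this condition is necessary once each $D_j$ is replaced by $(L+1)D_j$. The necessary condition gives the bound $L^{b-1}$ quoted in Section 1.

The sufficient condition is met by $D_j=\min\{1,((L+1)N_j)^b\}$. So unlimited blocklength gives a loss $O(L^b)$. By Theorem 2, the loss at every fixed blocklength has order $L^{2b-1}$, which is strictly larger.

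**The loss is specific to bandwidth expansion.** Let $n\le k$ and $U\in[0,1]^k$. There is a surjection $\Phi:[0,1]^n\to[0,1]^k$ that is Hölder continuous with exponent $n/k$. For $n=k$ take the identity. For $n<k$, compose the $m/(m+1)$-Hölder surjections $[0,1]^m\to[0,1]^{m+1}$ given by Peano's curve for $m=1$ and by [13] for $m\ge2$.

Encode with a Borel right inverse of $\Phi$. Decode by clipping to the cube and applying $\Phi$. The error is at most $C(\sigma|Z|)^b$, so the loss is bounded. Together with Theorem 1, this shows that a uniform source admits a single map with bounded loss at all noise levels **if and only if $n\le k$**.

**What remains open.** The results determine orders of growth, not leading constants. At unlimited blocklength, the exponent of the squared-error loss is still only bracketed between $b-1$ and $b$.

## References

1. M. Varasteh, B. Rassouli, O. Simeone and D. Gündüz, *Zero-delay source-channel coding with a low-resolution ADC front end*, arXiv:1604.06578.
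2. C. E. Shannon, *Communication in the presence of noise*, Proc. IRE 37 (1949).
3. V. A. Kotel'nikov, *The Theory of Optimum Noise Immunity*, McGraw-Hill, 1959.
4. J. Ziv, *The behavior of analog communication systems*, IEEE Trans. Inf. Theory 16 (1970).
5. N. Santhi and A. Vardy, *Analog codes on graphs*, arXiv:cs/0608086.
6. M. Taherzadeh and A. K. Khandani, *Robust joint source-channel coding for delay-limited applications*, arXiv:0805.4023.
7. K. Bhattad and K. R. Narayanan, *A note on the rate of decay of mean-squared error with SNR for the AWGN channel*, IEEE Trans. Inf. Theory 56 (2010).
8. M. A. Maddah-Ali and S. Mohajer, *Few-shot channel-agnostic analog coding: a near-optimal scheme*, arXiv:2401.17419.
9. Z. Reznic, M. Feder and R. Zamir, *Distortion bounds for broadcasting with bandwidth expansion*, IEEE Trans. Inf. Theory 52 (2006).
10. C. Tian, S. Diggavi and S. Shamai, *Approximate characterizations for the Gaussian source broadcast distortion region*, arXiv:0906.3183.
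11. L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.
12. P. Diaconis and D. Stroock, *Geometric bounds for eigenvalues of Markov chains*, Ann. Appl. Probab. 1 (1991).
13. *Space-filling surfaces: sharp Hölder continuous parameterizations from squares to cubes*, arXiv:2608.21246.
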